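\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\D{\mathrm{d}}
\def\SL{\mathrm{SL}_2(\mathbb{C})}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\bf THE BIANCHI IX (MIXMASTER) MODEL IS DENSELY BRANCHED}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

Every vacuum solution which starts close enough to a Taub universe, without being axisymmetric, takes at each complex time a set of values which is dense in a fixed open subset of the five-dimensional constraint manifold. The branching detected by the Painlev\'e test is therefore locally as strong as the constraint permits. On this open set every continuous first integral is constant, even if it may depend on the time. Densely branched solutions also fill an open subset of each nonvacuum level.

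\tableofcontents

\section{Introduction}

In the logarithmic time $\tau$, the squared scale factors of a diagonal Bianchi IX metric \cite{Misner} obey
\begin{equation}
\sigma^2(\Log A)''=A^2-(B-C)^2
\end{equation}
and the two equations obtained by permuting $A,B,C$. Here $\sigma^2=-1$ for a spacetime and $\sigma^2=1$ for a Riemannian metric. All our variables are complex, so we absorb $\sigma$ in $A,B,C$ and write
\begin{equation}
A'=aA,\qquad a'=A^2-(B-C)^2,\qquad\hbox{and likewise for }(B,b),\ (C,c).
\label{sys}
\end{equation}
A real spacetime then has $a,b,c$ real and $A,B,C$ purely imaginary. The phase space $\mathcal P$ is the set of $X=(A,B,C,a,b,c)\in\C^6$ with $ABC\ne0$. The energy
\begin{equation}
I=bc+ca+ab+A^2+B^2+C^2-2(BC+CA+AB)
\end{equation}
is conserved, and its levels in $\mathcal P$ are smooth. The vacuum level $\Sigma=\{I=0\}$ is connected and has dimension five.

Our question is how many values a solution takes at a given time, and how these values are distributed.

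Latifi, Musette and Conte \cite{LMC} showed that the model does not have the Painlev\'e property, by perturbing the solution of Taub \cite{Taub} and a Laurent series with negative Fuchs indices. Related analyses are \cite{CGR,CRR,MC}, and the complex singularities were explored numerically in \cite{BD}. Morales-Ruiz and Ramis \cite{MR} used differential Galois theory to exclude complete integrability by rational functions; see \cite{MSS} for type VIII, which is the same system over $\C$. Additional analytic or formal first integrals of polynomial forms of the equations were excluded in \cite{MS,LV}. In real time, on the other hand, a monotone function forbids recurrence in vacuum, and Cushman and \'Sniatycki \cite{CS} deduced a form of local integrability. The real chaos \cite{BeDu} concerns the asymptotic approach to the singularity.

These works establish that some solutions are multivalued and that certain classes of first integrals are absent. They do not describe the set of values of an individual solution. Kruskal \cite{KC} proposed \emph{dense} branching as the true sign of nonintegrability, because it defeats every continuous first integral.

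We prove dense branching in all five dimensions of $\Sigma$ at once, and for every nonaxisymmetric vacuum solution near any real Taub universe. The statement concerns exact solutions, not the terms of a perturbation series.

The use of the monodromy along a particular solution goes back to Ziglin \cite{Ziglin}, and higher variational equations are treated in \cite{MRS}. Proving density by rescaling near a fixed point is a classical method for holomorphic foliations \cite{IY,LR}, and our covering argument is related to the blenders of \cite{BoDi}. The difficulty here is that the monodromy preserves volume and fixes every axisymmetric point, so that none of its elements is a contraction.

Section \ref{sTaub} recalls the Taub solution and states the results. Section \ref{sLocal} computes the first nontrivial term of the monodromy around an isotropic pole. Sections \ref{sLin} to \ref{sDense} deduce dense branching near certain complex Taub solutions. Section \ref{sAll} carries it to the real Taub universes along a chain of complex separatrices.

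\section{The Taub solution and its neighbours}\label{sTaub}

The vector field $V$ of (\ref{sys}) is Hamiltonian, with Hamiltonian $I$, for
\[
\Omega=\D(b+c)\wedge\frac{\D A}{A}+\D(c+a)\wedge\frac{\D B}{B}+\D(a+b)\wedge\frac{\D C}{C}.
\]
Solutions are mapped to solutions by the permutations, by the change of sign of $(A,B,C)$, and by the scalings $X(\tau)\to\lambda X(\lambda\tau)$. Let $E$ be the generator of $X\to\lambda X$. Then $[E,V]=V$, $L_E\Omega=\Omega$ and $EI=2I$. We put $\alpha=i_E\Omega$.

Let $\iota$ be the exchange of $(B,b)$ and $(C,c)$, and $T=\{B=C,\ b=c\}$ its fixed set. On $T$ one has $(\Log A)''=A^2$ and $(\Log AB)''=2AB$, so every solution in $T$ is meromorphic in $\C$. In vacuum $a^2-A^2=(a+b)^2-4AB=4k^2$ is constant, and for $k\neq0$
\begin{equation}
A=\frac{2k}{\sinh 2k(\tau-\tau_1)},\qquad
B=C=\frac{k\sinh 2k(\tau-\tau_1)}{2\sinh^2k(\tau-\tau_2)}.
\label{taub}
\end{equation}
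Modulo translations and scalings, the only parameter is
\begin{equation}
\mu=e^{2k(\tau_2-\tau_1)},
\end{equation}
which is defined up to $\mu\to1/\mu$. The change of sign sends $\mu$ to $-\mu$. The real Taub universes have purely imaginary $\mu$.

Let $T^*$ be the set of points of $T\cap\Sigma$ with $k\ne0$ and $\mu$ not real. It is open in $T\cap\Sigma$ and contains all the real Taub universes. It is connected, since one can always take $\im\mu>0$.

For $X\in\mathcal P$, continue the solution with $X(0)=X$ along all the paths from $0$ to $\tau$ on which it stays holomorphic. Denote by $\Val_\tau(X)\subset\mathcal P$ the set of the values so obtained. This set is at most countable.

\begin{theorem}\label{th1}
There is a connected open set $U\subset\Sigma\setminus T$ such that $U\cup T^*$ is a neighbourhood of $T^*$ in $\Sigma$ and, for every $X\in U$ and every $\tau\in\C$, the set $\Val_\tau(X)$ is a dense subset of $U$.
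\end{theorem}

In particular, a real triaxial vacuum spacetime which passes close enough to one Taub universe has, at any fixed time, branches arbitrarily close to every state of every Taub universe.

\begin{theorem}\label{th2}
There is an open subset of $\mathcal P$, meeting every level of $I$, such that for each of its points $X$ the closure of $\Val_0(X)$ contains a neighbourhood of $X$ in its level.
\end{theorem}

\noindent{\bf Corollary.} {\it
(i) Let $f(\tau,X)$ be continuous on $\C\times U$. If at each time $f$ takes finitely many values on the branches of one solution starting in $U$, then $f$ does not depend on $X$. In particular, continuous first integrals on $\C\times U$ are constant.

(ii) Every first integral meromorphic on $\C\times\Sigma$ is constant.

(iii) Every first integral $f$ meromorphic on $\mathcal P$ satisfies $\D f\wedge\D I=0$.}
\medskip

Indeed, in (i) the set $f(\tau,U)$ is finite by density, and it is connected. In (ii) and (iii), start from a point of the open set of Theorem \ref{th1} or \ref{th2} at which $f$ is holomorphic. By density $f$ is constant near this point on its level, and the identity theorem concludes.

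We now fix the notation for the proofs. A path $\gamma$ along which the solution through $X$ is holomorphic defines a local biholomorphism $F_\gamma$ near $X$, which maps initial values to final values. It preserves $I$, $\Omega$ and $V$. Differentiating $\lambda X(\lambda\tau)$ at $\lambda=1$ gives, for a path from $0$ to $\tau$,
\begin{equation}
\D F_\gamma(E)=E+\tau V. \label{shear}
\end{equation}
If $\gamma$ is a loop, $F_\gamma$ therefore preserves $E$ and $\alpha$ as well. If moreover $X\in T$, then $F_\gamma$ commutes with $\iota$ and is the identity on $T$. Its linear part in the normal direction is then the monodromy $\rho_\gamma\in\SL$ of the linearized equation for $M=\Log(B/C)$, which is \cite{LMC}
\begin{equation}
M''=QM,\qquad Q=4B^2-2AB. \label{nve}
\end{equation}

The relation $Y\in\Val_0(X)$ is an equivalence relation. Let $\mathcal D$ be the set of the points of $\mathcal P$ which have, in their level of $I$, a neighbourhood $N$ such that
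\[
N\subset\overline{\Val_0(Y)}\quad\hbox{for all }Y\in N.
\]
The set $\mathcal D$ is open in each level and disjoint from $T$. It is invariant under the symmetries and under continuation along any path. Our aim is to show that it contains all the points of $\Sigma\setminus T$ near $T^*$.

\section{Local analysis at the isotropic pole}\label{sLocal}

Consider the vacuum solution $A=B=C=1/\tau$, which is the leading term of the second family of \cite{LMC}. Let $X_*$ be its value at $\tau=1$, and let $F$ be the map defined near $X_*$ by the loop $|\tau|=1$.

For any solution, $\tau X(\tau)$ is an integral curve of $E+V$ in the time $\Log\tau$. Hence $F=\exp 2\pi i(E+V)$. The field $E+V$ vanishes at $X_*$. With $\tau A=1+\xi$ and $\tau a=-1+\eta$, its linear part consists of three copies of $\dot\xi=\eta$, $\dot\eta=\eta+2\xi$. It is diagonalizable with eigenvalues $-1$ and $2$, so $F$ is tangent to the identity.

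Let $\Sigma_{\rm red}$ be the local quotient of $\Sigma$ by the flow of $V$ near $X_*$. It is a four-dimensional symplectic manifold, to which $E$, $\alpha$, $F$ and the permutations descend. The field $E$ vanishes at the origin, with eigenvalues $-1,-1,2,2$, and each eigenspace carries the two-dimensional irreducible representation of the permutation group. Both eigenspaces are Lagrangian because $L_E\Omega=\Omega$.

Linearize the action of this finite group. We obtain coordinates $(x,y,u,v)$ in which a cyclic permutation rotates both $(x,y)$ and $(u,v)$ by $2\pi/3$, the exchange $\iota$ changes the signs of $x$ and $u$, and the leading parts of $E$ and $\Omega$ are
\[
E_0=-x\partial_x-y\partial_y+2u\partial_u+2v\partial_v,\qquad
\Omega_0=\D u\wedge\D x+\D v\wedge\D y .
\]

The lowest order term of $F-{\rm id}$ is a homogeneous vector field of degree at least two. It preserves $\Omega_0$, commutes with $E_0$ and with the permutations, and vanishes on the Taub plane $x=u=0$. Its homogeneous Hamiltonian $K$ therefore satisfies $E_0K=K$. Thus $K$ has degree $2j-1$ in $(x,y)$ and degree $j$ in $(u,v)$, for some $j\ge2$. Writing $O(m)$ for terms of order at least $m$, we get
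\[
F={\rm id}+Z+O(5),\qquad i_Z\Omega_0=-\D K,
\]
where $K$, possibly zero, has bidegree $(3,2)$.

With $z,\bar z=x\pm iy$ and $w,\bar w=u\pm iv$, the monomials of this bidegree which are invariant under the rotation are $z^3w\bar w$, $z^2\bar zw^2$ and their conjugates. Invariance under $\iota$ leaves the two polynomials
\[
(3x^2y-y^3)(u^2+v^2),\qquad (x^2+y^2)\bigl(2xuv+y(u^2-v^2)\bigr).
\]
Both equal $-y^3v^2$ on the Taub plane. So $K$ is a multiple of their difference:
\begin{equation}
K=\kappa\,(uy-vx)\bigl(u(y^2-x^2)+2vxy\bigr). \label{K}
\end{equation}
At the point $(0,y,0,v)$, the normal linear part of $F$ is consequently
\begin{equation}
\rho=1+\kappa\begin{pmatrix}vy^2&2y^3\\4v^2y&-vy^2\end{pmatrix}+O(4).
\label{rho}
\end{equation}

To see that $\kappa\ne0$, we compute the two off-diagonal entries from (\ref{nve}). Put $\tau_2=0$ in (\ref{taub}). To first order in $(\tau_1,k^2)$,
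\[
\tau A=1+\frac{\tau_1}{\tau}-\frac23k^2\tau^2,\qquad
\tau B=1-\frac{\tau_1}{\tau}+\frac13k^2\tau^2 .
\]
So $(\tau_1,k^2)$ are coordinates on the Taub plane, and to first order they are nonzero multiples of $y$ and $v$ respectively. Let $(M_1,M_2)$ be a basis of solutions of (\ref{nve}) which is holomorphic in these parameters and equals $(\tau^{-1},\tau^2)$ at the origin. The cubic part of its monodromy does not depend on the choice of such a basis, and is conjugate to that of (\ref{rho}) by a constant diagonal matrix.

For $k=0$, a case already solved in \cite{LMC}, one may take
\[
M_1=\tau^{-1}e^{-2\tau_1/\tau},\qquad
M_2=M_1\Bigl(1+3\int_1^\tau s^2e^{4\tau_1/s}\,\D s\Bigr).
\]
The integrand has residue $(4\tau_1)^3/6$, so the loop adds $64\pi i\,\tau_1^3M_1$ to $M_2$.

For $\tau_1=0$ one has $Q=4k^2+2k^2/\sinh^2k\tau$. With $t=\coth k\tau$, the solutions $e^{\pm2k\tau}(2\mp t)$ are single valued, and one may take $M_1=k(t^3-3t)/(t^2-1)$. Moreover $\partial_{\tau_1}Q=-8k^3t(t^2+1)$, whence
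\[
M_1^2\,\partial_{\tau_1}Q\,\D\tau
=8k^4\,\frac{t^3(t^2+1)(t^2-3)^2}{(t^2-1)^3}\,\D t
=8k^4\Bigl(t^3-2t-\frac6t+\dots\Bigr)\D t .
\]
The residue at $\tau=0$ is $48k^4$. Choose $M_2$ so that the Wronskian is $3$. By variation of constants, to first order in $\tau_1$ the loop gives $M_1$ the component $32\pi i\,k^4\tau_1$ along $M_2$.

Hence $\kappa\ne0$. The determinant of the cubic part of (\ref{rho}) is $-9/8$ times the product of its off-diagonal entries, that is $2304\pi^2k^4\tau_1^4$. Now $\tr\rho=2-\det(\rho-1)$, and by scaling this trace is an even function of $\Log\mu=-2k\tau_1$ alone. We conclude that
\begin{equation}
\tr\rho=2-144\pi^2(\Log\mu)^4+O\bigl((\Log\mu)^6\bigr). \label{trace}
\end{equation}

{\it Remark}. The derivatives of $K/\kappa$ with respect to $u$ and $v$ are the polynomials $C_2$ and $-C_1$ which occur in \cite{LMC} as no-logarithm conditions. This gives an independent check of (\ref{K}).

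\section{The linear monodromy}\label{sLin}

We shall use the following standard criterion.
\begin{quote}
(C) Two matrices $g,h\in\SL$ close enough to the identity, with no common eigenvector, and whose traces are not both real, generate a dense subgroup.
\end{quote}
Here is the proof. The group is irreducible, and it is infinite because one trace is not real. It does not permute two lines, since a matrix which exchanges two lines has trace zero. By the classification of the algebraic subgroups of $\SL$ \cite{Kovacic}, it is Zariski dense. It is not discrete, because the generators of a discrete nonelementary group satisfy J\o rgensen's inequality $|\tr^2g-4|+|\tr(ghg^{-1}h^{-1})-2|\ge1$ \cite{Jorgensen}. So the Lie algebra $\mathfrak h$ of its closure is not zero. The complex spaces $\mathfrak h+i\mathfrak h$ and $\mathfrak h\cap i\mathfrak h$ are ideals, by Zariski density. Hence $\mathfrak h$ is either $\mathfrak{sl}_2(\C)$ or a real form of it. In the second case the adjoint traces $\tr^2g-1$ and $\tr^2h-1$ would be real, which is excluded because the traces are close to $2$ and not both real.

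Take $k=1$, $\tau_2=0$. Then $Q$ is holomorphic in $\mu\ne0$, has period $i\pi$, has poles only on $i\pi\mathbb Z$, and tends to $4\mu^{\pm2}$ as $\re\tau\to\pm\infty$. Let $\Delta$ be the monodromy group of (\ref{nve}) on the punctured cylinder $(\C\setminus i\pi\mathbb Z)/i\pi\mathbb Z$. It is generated by the two matrices $g_\pm$ which describe the translation by $i\pi$ to the right and to the left of the poles. The loop around the pole gives $g_0=g_+g_-^{-1}$, whose trace is (\ref{trace}). The two ends of the cylinder are Fuchsian points, so
\[
\tr g_\pm=2\cos2\pi\mu^{\pm1}.
\]

If $\Delta$ is reducible, $\tr g_0$ is one of the two numbers
\begin{align*}
2\cos2\pi(\mu+\mu^{-1})&=2-4\pi^2(\Log\mu)^4+\dots,\\
2\cos2\pi(\mu-\mu^{-1})&=2-16\pi^2(\Log\mu)^2+\dots
\end{align*}
By (\ref{trace}), neither equality holds identically in $\mu$. Each of them therefore has only isolated solutions.

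At $\mu=1$, the explicit solutions of section \ref{sLocal} show that $g_\pm=1$. For nonreal $\mu$ near $1$, the traces of $g_\pm$ are both real only if $\re\mu=\re\mu^{-1}=1$, which is impossible. So $\Delta$ is dense, by (C). The matrices $\rho_\gamma$ of the loops in the $\tau$ plane form a normal subgroup of $\Delta$ which contains $g_0\ne\pm1$. Its closure is a noncentral normal subgroup of $\SL$, hence the whole group. This proves:

\begin{proposition}\label{pLin}
The values of $\mu$ for which $\Delta$ is reducible have no accumulation point in $\C\setminus\{0\}$. For nonreal $\mu$ close enough to $1$, the matrices $\rho_\gamma$ of the loops $\gamma$ are dense in $\SL$.
\end{proposition}

\section{The nonlinear monodromy}\label{sNonlin}

The linear monodromy moves only two of the five coordinates of a level. We show that two more are moved at second order in the distance to $T$, and the last one at fourth order.

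\subsection{The leading part}

Let $X_1\in T$. Consider coordinates $(n,p,q)\in\C^2\times\C^2\times\C$ on its level, centred at $X_1$, in which $\iota$ is $n\to-n$. We call them \emph{adapted} if, on this level,
\[
\alpha=\beta_0\,\D q+\beta_1(n_1\D n_2-n_2\D n_1)+\dots,\qquad\beta_0\ne0,
\]
where $\beta_0,\beta_1$ are constants, and the omitted part of the Taylor series has no term with a constant coefficient and no term $n_i\D n_j$.

The form $\alpha$ is invariant under $\iota$. So if its restriction to the level is not zero at $X_1$, adapted coordinates are obtained by a linear change of $(p,q)$ followed by the addition of a quadratic form in $n$ to $q$. This construction is holomorphic in parameters. In particular, an adapted chart extends to a holomorphic family of adapted charts centred at the neighbouring points of $T$, each on its own level.

For a loop $\gamma$, the map $F_\gamma$ commutes with $\iota$ and fixes $n=0$ pointwise. It therefore changes $p$ and $q$ by functions which are even in $n$ and $O(|n|^2)$. Let $q_2(n)$ be the quadratic term in the change of $q$. The terms $n_i\D n_j$ of the identity $F_\gamma^*\alpha=\alpha$, together with $\det\rho_\gamma=1$, give $\D q_2=0$. Hence $q_2=0$.

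Give $n,p,q$ the weights $1,2,4$, and set $\delta_r(n,p,q)=(rn,r^2p,r^4q)$. It follows that, uniformly on bounded sets as $r\to0$,
\begin{equation}
F_\gamma^r:=\delta_r^{-1}F_\gamma\,\delta_r=\hat F_\gamma+O(r^2),
\label{resc}
\end{equation}
where
\begin{equation}
\hat F_\gamma(n,p,q)=\bigl(\rho n,\ p+\varphi(n),\ q+p\cdot\psi(n)+\chi(n)\bigr).
\label{model}
\end{equation}
Here $\rho=\rho_\gamma$, the maps $\varphi$ and $\psi$ are pairs of quadratic forms, and $\chi$ is a quartic form. All the maps of the form (\ref{model}) with $\rho\in\SL$ constitute a Lie group $G$, and the $\hat F_\gamma$ constitute a subgroup $\Gamma(X_1)$. We consider two properties.
\begin{quote}
(a) The linear parts $\rho$ of $\Gamma(X_1)$ are dense in $\SL$.

(b) No nonzero polynomial which is homogeneous of weight $2$ or $4$ is invariant under $\Gamma(X_1)$.
\end{quote}

\subsection{Two resonant coefficients}

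Suppose that $\rho$ has distinct eigenvalues, with linear eigenforms $\ell_1,\ell_2$. We call the coefficient of $\ell_1\ell_2$ in a quadratic form, or of $\ell_1^2\ell_2^2$ in a quartic form, its \emph{resonant coefficient}. Since $\det\rho=1$, it vanishes for every form of the type $f-f\circ\rho$.

Return to the map $F$ of section \ref{sLocal}, and divide the coordinates $(x,y,u,v)$ by a small number $\varepsilon$. In the new coordinates
\[
E=E_0+O(\varepsilon),\quad
\varepsilon^{-2}\alpha=i_{E_0}\Omega_0+O(\varepsilon),\quad
F={\rm id}+\varepsilon^3Z+O(\varepsilon^4),
\]
holomorphically in $\varepsilon$. We work at the Taub point $(0,1,0,1)$. There $(\Log\mu)^2=4k^2\tau_1^2$ has a zero of order exactly three at $\varepsilon=0$. So every $\mu\ne1$ near $1$ is reached.

Put
\[
J=ux+vy,\quad n=(\xi,\zeta)=\Bigl(\frac xy,\frac{uy}{J}\Bigr),\quad
p_1=\Log J,\quad q=\Log(yJ)+\tfrac12\xi\zeta .
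\]
The field $E_0$ is $\partial/\partial p_1$ in these coordinates, and
\[
i_{E_0}\Omega_0=\D J+u\,\D x+v\,\D y
=e^{p_1}\bigl(\D q+\tfrac12(\zeta\,\D\xi-\xi\,\D\zeta)\bigr).
\]
Substituting $x=\xi y$, $u=J\zeta/y$ and $v=J(1-\xi\zeta)/y$ in (\ref{K}) gives $K=\kappa e^{p_1+q}h(n)$, with
\[
h=e^{-\xi\zeta/2}(\ell_1+\xi^2\zeta)(\ell_2-3\xi^2\zeta),\qquad
\ell_1=\zeta-\xi,\quad\ell_2=\zeta+2\xi .
\]
Since $\Omega_0=\D(i_{E_0}\Omega_0)$, the equation $i_Z\Omega_0=-\D K$ yields
\begin{align*}
Z\xi&=\kappa e^q(h_\zeta+\tfrac12\xi h),&
Zp_1&=-\kappa e^qh,\\
Z\zeta&=\kappa e^q(-h_\xi+\tfrac12\zeta h),&
Zq&=\kappa e^q\bigl(h-\tfrac12(\xi h_\xi+\zeta h_\zeta)\bigr).
\end{align*}
The quadratic and quartic parts of $h$ are
\[
h_2=\ell_1\ell_2,\qquad
h_4=-\tfrac12\xi\zeta\,\ell_1\ell_2+\xi^2\zeta\,(\ell_2-3\ell_1).
\]
The normal linear part of $Z$ thus has the eigenforms $\ell_1,\ell_2$, with the distinct eigenvalues $\mp3\kappa$. From
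\[
9\xi\zeta=\ell_2^2+\ell_1\ell_2-2\ell_1^2,\qquad
27\xi^2\zeta=\ell_2^3-3\ell_1^2\ell_2+2\ell_1^3,
\]
the coefficient of $\ell_1^2\ell_2^2$ in $h_4$ is $-\frac1{18}-\frac19=-\frac16$.

For $\varepsilon\ne0$, keep the functions $n,q$ on the slice $J=1$, and correct $q$ by a quadratic form in $n$ of size $O(\varepsilon)$ so as to remove the symmetric terms $n_i\D n_j$ of $\alpha$. Extend $n,q$ as constants along $E$, and let $p_1$ be the time of $E$ measured from the slice. Lift these functions to $\Sigma$ and complete them by an $\iota$-invariant coordinate $p_2$. We obtain an adapted chart at a vacuum Taub point $X_0$.

In this chart $n$ and $q$ are constant along $E$ and $V$. Every $F_\gamma$ of a loop preserves these two fields, so $q\circ F_\gamma$ does not depend on $p$. Hence $\psi=0$ throughout $\Gamma(X_0)$. For the particular map $F$,
\[
\varphi_1=-\kappa\varepsilon^3h_2+O(\varepsilon^4),\qquad
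\chi=-\kappa\varepsilon^3h_4+O(\varepsilon^4),
\]
and the eigenforms of $\rho$ tend to $\ell_1,\ell_2$. So for small $\varepsilon\neq0$ \emph{the resonant coefficients of $\varphi_1$ and of $\chi$ are not zero}.

\subsection{Absence of invariants}

The resonant coefficients of $\varphi$ form a vector $\nu$ tangent to $T$ at $X_0$. Its direction does not depend on the $\iota$-equivariant chart, because adding a quadratic form $f(n)$ to an even coordinate changes the quadratic term of $F$ by $f\circ\rho-f$. We have just found that $\nu=\nu_1E+\nu_2V$ with $\nu_1\neq0$.

Let $\Pi$ be the continuation along a path from $0$ to the period $i\pi/k$. It fixes $X_0$, preserves $\Sigma$, and commutes with $\iota$. The map $\Pi^{-1}F\,\Pi$ again belongs to a loop. By (\ref{shear}), its resonant vector is
\[
\D\Pi^{-1}(\nu)=\nu-\frac{i\pi}{k}\,\nu_1V,
\]
which is independent of $\nu$.

Let now $\mu$ be nonreal and close to $1$, so that (a) holds at $X_0$ by Proposition \ref{pLin}. Suppose that $\lambda\cdot p+f(n)$ is an invariant of weight $2$. Then $\lambda\cdot\varphi=f-f\circ\rho$ for every loop, so $\lambda$ annihilates both resonant vectors. Hence $\lambda=0$, and $f=0$ by (a).

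Consider next an invariant of weight $4$. Since $\psi=0$, its derivatives with respect to $p$ are invariants of weight $2$, and so they vanish. The invariant is therefore $\lambda q+f(n)$, with $\lambda\chi=f-f\circ\rho$. The resonant coefficient of $\chi$ forces $\lambda=0$, and again $f=0$. So (b) holds at $X_0$.

Both properties persist at all the points $X_1\in T$ near $X_0$, in vacuum or not. For (a), choose two loops whose matrices satisfy the open conditions of (C). For (b), the spaces of polynomials have finite dimension, so finitely many loops already have no common invariant, and this is an open condition.

\subsection{Orbits of the leading part}

Assume (a) and (b), and let $H$ be the closure of $\Gamma(X_1)$ in $G$. We show that $H$ is transitive on $\{n\ne0\}$.

Write $G=\SL\ltimes\mathcal N$, where $\mathcal N$ is defined by $\rho=1$. Its Lie algebra $\mathfrak n$ consists of the vector fields $\varphi\cdot\partial_p+(p\cdot\psi+\chi)\partial_q$, and the bracket of two of them is
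\begin{equation}
(\varphi\cdot\tilde\psi-\tilde\varphi\cdot\psi)\,\partial_q. \label{bracket}
\end{equation}
As a representation of $\SL$, the algebra $\mathfrak n$ is the sum of four copies of the space $S^2$ of quadratic forms and one copy of the space $S^4$ of quartic forms.

We use Auslander's theorem \cite[Theorem 8.24]{Rag}. Let $R$ be a closed connected solvable normal subgroup of a Lie group $G$, and $H$ a closed subgroup whose identity component is solvable. Then the closure of the image of $H$ in $G/R$ has a solvable identity component.

By this theorem and (a), the Lie algebra of $H$ is not solvable. Its image in $\mathfrak{sl}_2(\C)$ is therefore not zero. This image is an ideal by (a), so it is everything. By the Levi--Malcev theorem we may conjugate in $G$, which does not affect (b), so that $H$ contains the factor $\SL$. Then $H=\SL\ltimes\mathcal N_0$ with $\mathcal N_0=H\cap\mathcal N$.

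The Lie algebra $\mathfrak n_0$ of $\mathcal N_0$ is a real subrepresentation of $\mathfrak n$ with no trivial component. It is thus spanned by $\mathfrak{sl}_2(\C)\cdot\mathfrak n_0$, and is therefore a complex subspace. If $\exp w\in\mathcal N_0$, the connected set $\exp(\SL\cdot w)$ lies in the component $\exp(w+\mathfrak n_0)$ of $\mathcal N_0$. So $w$ is a fixed vector of $\mathfrak n/\mathfrak n_0$, which forces $w\in\mathfrak n_0$. Hence $\mathcal N_0$ is connected.

The projection of $\mathfrak n_0$ on the component $\varphi$ is onto. Otherwise, by Schur's lemma, some $\lambda\cdot p\ne0$ would be invariant, against (b).

Suppose that $\mathfrak n_0$ does not contain $S^4\partial_q$. Then $\mathfrak n_0=S^2\otimes\Lambda$ for a subspace $\Lambda\subset\C^2\oplus\C^2$ which projects onto the first factor, and the bracket (\ref{bracket}) vanishes on $\mathfrak n_0$. So $\Lambda$ is the graph of a symmetric matrix $\Lambda_0$, and $q-\frac12p\cdot\Lambda_0p$ is invariant, again against (b).

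Thus $H$ can move $n\ne0$ to any nonzero vector, then $p$ to any value, and then $q$ to any value. We have proved:

\begin{proposition}\label{pModel}
For every nonreal $\mu$ close enough to $1$ there is a vacuum Taub point $X_0$ of parameter $\mu$ such that, for all $X_1\in T$ near $X_0$, every orbit of $\Gamma(X_1)$ in $\{n\ne0\}$ is dense in $\C^5$.
\end{proposition}

\section{Proof of dense branching near $\mu=1$}\label{sDense}

We now pass from the maps $\hat F_\gamma$ to the exact maps $F_\gamma$. The idea is to push two given points towards the same point of $T$, where (\ref{resc}) becomes exact, and to bring them together there.

Let $X_0$ be as in Proposition \ref{pModel}, and let
\[
\mathcal K=\{\tfrac12\le|n|\le2,\ |p|\le1,\ |q|\le1\}.
\]
For each $z\in\mathcal K$ there is a loop such that $\delta_2\hat F_\gamma(z)$, computed at $X_0$, is interior to $\mathcal K$. By compactness, there are a finite set $\mathcal L$ of loops and a number $r_*>0$ with the following property. For all $X_1\in T$ near $X_0$, all $r\le r_*$ and all $z\in\mathcal K$,
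\begin{equation}
\delta_2F_\gamma^r(z)\in\mathcal K\quad\hbox{for some }\gamma\in\mathcal L .
\label{cover}
\end{equation}

Fix such an $X_1$ and such an $r$, and two points $Y=\delta_rz_0$ and $Y'=\delta_rz_0'$ of $\delta_r\mathcal K$. We claim that
\begin{equation}
Y\in\overline{\Val_0(Y')}. \label{claim}
\end{equation}
Put $r_j=2^{-j}r$. Repeated use of (\ref{cover}) gives points
\[
z_{j+1}=G_j(z_j)\in\mathcal K,\qquad
G_j=\delta_2F_{\gamma_j}^{r_j}=\delta_{r_{j+1}}^{-1}F_{\gamma_j}\delta_{r_j},\qquad\gamma_j\in\mathcal L,
\]
so that $\delta_{r_j}z_j\in\Val_0(Y)$. In the same way, with other loops, we get $z_j'\in\mathcal K$ with $\delta_{r_j}z_j'\in\Val_0(Y')$.

The essential point is that the way back from $z_j$ to $z_0$ amplifies errors by a bounded factor only. On any fixed bounded set and for large $j$, (\ref{resc}) gives
\begin{equation}
G_j^{-1}(n,p,q)=\Bigl(L_jn,\ \frac p4+\varphi^{(j)}(n),\ \frac q{16}+p\cdot\psi^{(j)}(n)+\chi^{(j)}(n)\Bigr)+O(4^{-j}).
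\label{back}
\end{equation}
Here $\det L_j=1/4$, and the matrices and the forms belong to a finite set.

Let $n^{(j)}$ be the $n$ component of $z_j$. Choose a bounded sequence $R_j\in\SL$ with first column $n^{(j)}$. Since $n^{(j)}=L_jn^{(j+1)}+O(4^{-j})$,
\[
R_j^{-1}L_jR_{j+1}=\begin{pmatrix}1&\theta_j\\0&1/4\end{pmatrix}+O(4^{-j}),
\]
with $|\theta_j|\le\theta$ for some constant $\theta>0$. For the norm $|w_1|+2\theta|w_2|$ on $\C^2$, these triangular matrices have norm $1$. The errors are summable. Hence all the products $L_iL_{i+1}\cdots L_j$ are bounded by one constant $C_0\geq1$.

Consider a box $\{|n|\le4C_0,\ |p|\le C_1,\ |q|\le C_2\}$. Choose $C_1$, and then $C_2$, so that on this box
\[
1+|\varphi^{(j)}|\le C_1/2,\qquad 1+|p\cdot\psi^{(j)}+\chi^{(j)}|\le C_2/2 .
\]
Then choose $i_0$ so that the maps (\ref{back}) with $j\ge i_0$ are defined on the box, and the sum of their errors there is less than $1$.

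Start from any point of $\mathcal K'=\{|n|<3,\ |p|<2,\ |q|<2\}$, and apply $G_{j-1}^{-1},\dots,G_{i_0}^{-1}$ in turn. By induction all the images stay in the box. Indeed $|n|\le C_0(3+1)$ by the bound on the products, while $|p|\le C_1/4+C_1/2$, and similarly for $q$. The holomorphic maps $G_{i_0}^{-1}\cdots G_{j-1}^{-1}$ are thus uniformly bounded on $\mathcal K'$. By Cauchy's inequalities they are equicontinuous near $\mathcal K$. They send $z_j$ to $z_{i_0}$, and the remaining $i_0$ steps form one fixed local biholomorphism.

Consequently, for every neighbourhood $N$ of $Y$ there is $\eta>0$, independent of $j$, such that
\begin{equation}
|w-z_j|<\eta\quad\Longrightarrow\quad\Val_0(\delta_{r_j}w)\cap N\ne\emptyset .
\label{equi}
\end{equation}

Along a subsequence, $z_j\to z_\infty$ and $z_j'\to z_\infty'$ in $\mathcal K$. Proposition \ref{pModel} at $X_1$ provides a loop $\gamma$ with $|\hat F_\gamma(z_\infty')-z_\infty|<\eta$. For large $j$ in the subsequence, $w=F_\gamma^{r_j}(z_j')$ is defined and satisfies $|w-z_j|<\eta$. Since $\delta_{r_j}w\in\Val_0(Y')$, (\ref{equi}) proves (\ref{claim}).

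So the interior of $\delta_r\mathcal K$ lies in $\mathcal D$. By the inverse function theorem, every point of $\mathcal P\setminus T$ near $X_0$ has coordinates $(n,0,0)$ in the chart of some $X_1$. It is then interior to $\delta_r\mathcal K$ for $r=|n|$. This proves:

\begin{proposition}\label{pDense}
For nonreal $\mu$ close enough to $1$, the point $X_0$ has a neighbourhood $N$ in $\mathcal P$ such that $N\setminus T\subset\mathcal D$.
\end{proposition}

The set $N\setminus T$ meets all the levels with $|I|$ small, and $I(\lambda X)=\lambda^2I(X)$. The union of its images under the scalings is the open set required in Theorem \ref{th2}.

\section{All Taub solutions with nonreal $\mu$}\label{sAll}

From now on we stay in vacuum. Call a point of $\Sigma$ \emph{exceptional} if it lies neither in $T$ nor in $\mathcal D$. This property is preserved by continuation and by the scalings and the change of sign. Call $\mu$ \emph{bad} if one, and hence every, vacuum Taub point of parameter $\mu$ is a limit of exceptional points.

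The bad values form a closed subset of $\C\setminus\{0\}$, invariant under $\mu\to1/\mu$ and $\mu\to-\mu$. By Proposition \ref{pDense}, no nonreal value near $1$ is bad. We show that a nonreal bad value would produce others, which converge to $1$.

\subsection{The ends of the Taub solutions}

On the boundary $A=0$, the points $P(a,S)=(0,S,S,a,0,0)$ are equilibria of (\ref{sys}). The solution (\ref{taub}) tends to $P(-2k,k\mu)$ as $\re k\tau\to+\infty$. Near such a point, with $aS\ne0$, put
\[
B=Se^{M/2},\quad C=Se^{-M/2},\quad s=\tfrac12(b+c),\quad z_\pm=M'\pm2SM .
\]
Then $S'=sS$, $s'=A(B+C-A)$ and $M''=2(B-C)(B+C-A)$. The constraint reads
\begin{equation}
2as+s^2+A^2-4AS\cosh\tfrac M2
=\tfrac14\bigl(M'-4S\sinh\tfrac M2\bigr)\bigl(M'+4S\sinh\tfrac M2\bigr).
\label{constraint}
\end{equation}
It gives $s=O(|A|+|z|^2)$, where $z=(z_+,z_-)$. The system becomes
\begin{equation}
\begin{gathered}
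A'=aA,\qquad (a,S)'=O(|A|+|z|^2),\\
z_\pm'=\pm2Sz_\pm+O\bigl((|A|+|z|^2)|z|\bigr).
\end{gathered}
\label{end}
\end{equation}
The Taub points are those with $z=0$ and $A\ne0$. Following one of them to its end shows that its parameter is $-a/(2S)+O(|A|)$, up to inversion.

The equilibria are joined by the following solutions of (\ref{sys}), of Bianchi type VII$_0$, as one checks by substitution:
\begin{equation}
\begin{gathered}
A=0,\qquad B=S\,\frac{1+w}{1-w},\qquad C=S\,\frac{1-w}{1+w},\qquad w=w_0e^{2S\tau},\\
a=a_0+2S-B-C,\qquad b=-c=B-C .
\end{gathered}
\label{sep}
\end{equation}
Near the equilibria they fill the set $A=s=0$, $M'=4S\sinh(M/2)$, with $w=\tanh(M/4)$. As $w$ goes from $0$ to $\infty$, the solution (\ref{sep}) goes from $P(a_0,S)$ to $P(a_0+4S,-S)$. If it starts at $P(-2,\mu)$, it arrives at an end of a Taub solution of parameter $2-1/\mu$.

\subsection{Passage from one Taub solution to another}

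Let $\mu$ be nonreal and bad. Take exceptional points $X_j$ which converge to a point of (\ref{taub}), with $k=1$ and $\tau_2=0$. Let $\epsilon_j>0$ be the norm of $(M,M')$ at $X_j$. The exact equation for $M$ can be written $M''=Q_jM$, with $Q_j\to Q$ along any fixed path. So, along a subsequence, $M/\epsilon_j$ converges to a nonzero solution $M_\infty$ of (\ref{nve}). For large $\re\tau$, since $\mu$ is not real,
\[
M_\infty=c_+e^{2\mu\tau}\bigl(1+O(e^{-2\tau})\bigr)+c_-e^{-2\mu\tau}\bigl(1+O(e^{-2\tau})\bigr).
\]
Assume first that $c_+\ne0$. We show in three steps that $2-1/\mu$ is bad.

Fix a small $\delta>0$. The constants in the terms $O(\delta)$ below depend only on $\mu$. A quantity is called \emph{negligible} if, for this fixed $\delta$, it is $O(\epsilon_j^\eta)$ for some $\eta>0$.

\medskip
{\it Leaving the first solution}. Since $\mu$ is not real, there is a direction $\omega$ with $\re\omega>0$ and $\re\mu\omega>0$. Along the ray $\tau=t\omega$, the ratio $z_-/z_+$ computed from $M_\infty$ tends to zero. So at a fixed distant point of this ray, and for large $j$, the solution issued from $X_j$ satisfies
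\[
|A|\le\delta,\qquad|(a,S)-(-2,\mu)|\le\delta,\qquad|z_-|\le|z_+|.
\]
At this point $|A|$ is bounded below independently of $j$, and $|z_+|$ is of the exact order of $\epsilon_j$.

Continue along the ray until $|z_+|=\delta$. In a fixed neighbourhood of $P(-2,\mu)$, (\ref{end}) shows that the cone $|z_-|\le|z_+|$ is preserved, that $|A|$ decreases exponentially, and that $|z_+|$ increases exponentially. The rates lie between two positive constants. Hence the integral of $|A|+|z|^2$ is $O(\delta)$, and $(a,S)$ moves by $O(\delta)$ only. So the solution does stay in this neighbourhood, and the length of this step is of the exact order of $\log(1/\epsilon_j)$.

Halfway through the step $A$ and $z$ are negligible, and so is $s$. Since $s'=O(|A|)$, both $A$ and $s$ are still negligible at the end. There the last factor of (\ref{constraint}) is $z_++O(\delta^3)$, so $M'-4S\sinh(M/2)$ is negligible. The end point is therefore at a negligible distance from a point of a solution (\ref{sep}), with $(a_0,S)=(-2,\mu)+O(\delta)$ and $|w|$ of the exact order of $\delta$.

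\medskip
{\it Following the separatrix}. Along a subsequence, these values of $a_0,S,w$ converge. Choose a fixed path which avoids $w=\pm1$ for the limit values and ends with a ray on which $w$ grows exponentially. On this path the solutions (\ref{sep}) are bounded and approach their equilibria exponentially, uniformly for large $j$.

Follow the path over a length $\eta_0\log(1/\epsilon_j)$. If $\eta_0>0$ is small enough, Gronwall's inequality keeps the exact solution at a negligible distance from (\ref{sep}). It thus arrives at a negligible distance from $P(a_0+4S,-S)$. The function $a$ has stayed bounded over a total length $O(\log(1/\epsilon_j))$. Hence at the point of arrival
\begin{equation}
\log(1/|A|)=O\bigl(\log(1/\epsilon_j)\bigr). \label{lowA}
\end{equation}

{\it Reaching the second solution}. We now use the variables of (\ref{end}) near $P(4\mu-2,-\mu)$, where $a/S$ is not real. Continue along the path $\D\tau=\pm i\,\D t/S$, with the sign for which $|A|$ increases, until $|A|=\delta$. The increase is exponential. So the integral of $|A|$ is $O(\delta)$, and by (\ref{lowA}) the duration is $O(\log(1/\epsilon_j))$.

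On this path the linear terms of the equations for $z_\pm$ are rotations, so that
\[
\frac{\D}{\D t}\log|z|=O(|A|+|z|^2).
\]
The initial value of $|z|^2$, multiplied by the duration, tends to zero. It follows by continuity that, for small $\delta$ and large $j$, the norm $|z|$ never reaches twice its initial value and $(a,S)$ moves by $O(\delta)$ only.

The end points are exceptional. They accumulate at a point with $z=0$ and $|A|=\delta$, which is a Taub point of parameter $2-1/\mu+O(\delta)$. Since $\delta$ is arbitrary and the bad set is closed, $2-1/\mu$ is bad.

\medskip
The change of sign replaces $\mu$ by $-\mu$ and exchanges $c_+$ and $c_-$. So if $c_-\ne0$, the value $2+1/\mu$ is bad, and hence so is $-2-1/\mu$. Finally, by first continuing the $X_j$ along a suitable path, one can replace $M_\infty$ by its image under any element of $\Delta$. If $\Delta$ is irreducible, one can therefore achieve $c_+\ne0$. This proves:

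\begin{proposition}\label{pStep}
If $\mu$ is nonreal and bad, then one of the two numbers $\pm2-1/\mu$ is bad. If $\Delta$ is irreducible, then $2-1/\mu$ is bad.
\end{proposition}

\subsection{End of the proof of Theorem \ref{th1}}

Suppose that $\mu_0$ is nonreal and bad. We may assume $|\mu_0|\ge1$. Define $\mu_{j+1}=2-1/\mu_j$ if this number is bad, and $\mu_{j+1}=-2-1/\mu_j$ otherwise. By Proposition \ref{pStep} all the $\mu_j$ are nonreal and bad. For $j\ge1$,
\[
1<|\mu_j|\le3,\qquad|\im\mu_{j+1}|=\frac{|\im\mu_j|}{|\mu_j|^2}<|\im\mu_j| .
\]
These numbers are distinct and lie in a compact annulus. By Proposition \ref{pLin}, $\Delta$ is reducible for only finitely many of them. So for large $j$ one has $\mu_{j+1}=2-1/\mu_j$, that is
\[
\frac1{\mu_{j+1}-1}=\frac1{\mu_j-1}+1 .
\]
Hence $\mu_j\to1$, which contradicts Proposition \ref{pDense}. No nonreal value is bad.

Thus the connected set $T^*$ has a connected open neighbourhood $N$ in $\Sigma$ with $N\cap T=T^*$ and $N\setminus T\subset\mathcal D$. The set $N\setminus T$ is connected, because $T$ is a proper analytic subset. Let $U$ be the component of $\mathcal D\cap\Sigma$ which contains it. Being a component, $U$ is invariant under continuation.

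Let $X\in U$. The nonempty set $\overline{\Val_0(X)}\cap U$ is closed in $U$. It is also open: around any of its points, the neighbourhood given by the definition of $\mathcal D$ contains a point of $\Val_0(X)$, and therefore lies in $\overline{\Val_0(X)}$. So $\Val_0(X)$ is dense in $U$.

Finally let $\tau\in\C$. Choose a point of $T^*$ whose solution is regular at $\tau$. The set $\Val_0(X)$ contains points arbitrarily close to it, so $\Val_\tau(X)$ contains some point $Y\in U$. The system being autonomous, $\Val_\tau(X)=\Val_0(Y)$, which is dense in $U$. This proves Theorem \ref{th1}.

\medskip
{\it Remarks}.
\begin{enumerate}
\item Some condition on $\mu$ is necessary. For $\mu=\pm1$, the solution (\ref{taub}) is a limit of the triaxial elliptic solutions of Belinskii, Gibbons, Page and Pope \cite{BGPP}, which are single valued. So $\pm1$ are bad.
\item Each complex orbit through $U$ is dense in $U$. This property does not involve the parametrization of the orbits, so it is independent of the choice of the time variable.
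\end{enumerate}

\section{Conclusion}

Near the Taub universes the vacuum solutions obey a strict alternative. A solution is either axisymmetric and single valued, or its values at each time are dense in the five-dimensional open set $U$. The failure of the Painlev\'e property found in \cite{LMC} is thus strengthened to dense branching, for an open set of real spacetimes among others. No single valued continuous change of the unknowns can remove this branching, and no nonconstant continuous first integral exists on $U$.

There is no conflict with the absence of recurrence in real time \cite{CS}, since the paths used here leave the real axis.

The proof gives no estimate of the size of $U$, and we do not know whether $U$ is dense in $\Sigma$. It also leaves open the real values $\mu\ne\pm1$, for which the last step of the passage in section \ref{sAll} is not available.

\begin{thebibliography}{99}

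\bibitem{BeDu} F.~B\'eguin and T.~Dutilleul, Chaotic dynamics of spatially homogeneous spacetimes, Commun.\ Math.\ Phys.\ {\bf 399} (2023) 737.

\bibitem{BGPP} V.~A.~Belinskii, G.~W.~Gibbons, D.~N.~Page and C.~N.~Pope, Asymptotically Euclidean Bianchi IX metrics in quantum gravity, Phys.\ Lett.\ B {\bf 76} (1978) 433.

\bibitem{BoDi} C.~Bonatti and L.~J.~D\'\i az, Persistent nonhyperbolic transitive diffeomorphisms, Ann.\ of Math.\ {\bf 143} (1996) 357.

\bibitem{BD} T.~C.~Bountis and L.~B.~Drossos, Evidence of a natural boundary and nonintegrability of the mixmaster universe model, J.~Nonlinear Sci.\ {\bf 7} (1997) 45.

\bibitem{CRR} F.~Christiansen, H.~H.~Rugh and S.~E.~Rugh, Non-integrability of the mixmaster universe, J.~Phys.~A {\bf 28} (1995) 657.

\bibitem{CGR} G.~Contopoulos, B.~Grammaticos and A.~Ramani, The mixmaster universe model, revisited, J.~Phys.~A {\bf 27} (1994) 5357.

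\bibitem{CS} R.~Cushman and J.~\'Sniatycki, Local integrability of the mixmaster model, Rep.\ Math.\ Phys.\ {\bf 36} (1995) 75.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, {\it Lectures on analytic differential equations} (AMS, Providence, 2008).

\bibitem{Jorgensen} T.~J\o rgensen, On discrete groups of M\"obius transformations, Amer.\ J.~Math.\ {\bf 98} (1976) 739.

\bibitem{Kovacic} J.~J.~Kovacic, An algorithm for solving second order linear homogeneous differential equations, J.~Symbolic Comput.\ {\bf 2} (1986) 3.

\bibitem{KC} M.~D.~Kruskal and P.~A.~Clarkson, The Painlev\'e--Kowalevski and poly-Painlev\'e tests for integrability, Stud.\ Appl.\ Math.\ {\bf 86} (1992) 87.

\bibitem{LMC} A.~Latifi, M.~Musette and R.~Conte, The Bianchi IX (mixmaster) cosmological model is not integrable, Phys.\ Lett.\ A {\bf 194} (1994) 83; {\bf 197} (1995) 459.

\bibitem{LV} J.~Llibre and C.~Valls, J.~Math.\ Phys.\ {\bf 46} (2005) 072901; {\bf 47} (2006) 022704.

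\bibitem{LR} F.~Loray and J.~C.~Rebelo, Minimal, rigid foliations by curves on $\mathbb{CP}^n$, J.~Eur.\ Math.\ Soc.\ {\bf 5} (2003) 147.

\bibitem{MSS} A.~J.~Maciejewski, J.-M.~Strelcyn and M.~Szyd\l owski, Nonintegrability of Bianchi VIII Hamiltonian system, J.~Math.\ Phys.\ {\bf 42} (2001) 1728.

\bibitem{MS} A.~J.~Maciejewski and M.~Szyd\l owski, On the integrability of Bianchi cosmological models, J.~Phys.~A {\bf 31} (1998) 2031.

\bibitem{Misner} C.~W.~Misner, Mixmaster universe, Phys.\ Rev.\ Lett.\ {\bf 22} (1969) 1071.

\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, Galoisian obstructions to integrability of Hamiltonian systems I, II, Methods Appl.\ Anal.\ {\bf 8} (2001) 33, 97.

\bibitem{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ {\bf 40} (2007) 845.

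\bibitem{MC} M.~Musette and R.~Conte, Non-Fuchsian extension to the Painlev\'e test, Phys.\ Lett.\ A {\bf 206} (1995) 340.

\bibitem{Rag} M.~S.~Raghunathan, {\it Discrete subgroups of Lie groups} (Springer, Berlin, 1972).

\bibitem{Taub} A.~H.~Taub, Empty space-times admitting a three parameter group of motions, Ann.\ of Math.\ {\bf 53} (1951) 472.

\bibitem{Ziglin} S.~L.~Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, Funct.\ Anal.\ Appl.\ {\bf 16} (1982) 181.

\end{thebibliography}

\end{document}
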